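\documentclass[12pt]{article}
\parskip=\medskipamount
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Short character sums between the Graham--Ringrose and Vinogradov--Korobov ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\noindent We prove a single estimate for character sums over arbitrary intervals of length $N$, valid for every modulus $q\ge N$ whose prime factors are at most $N^{1-\ve}$. For moduli with a small core it reaches the range $\log N>(\log q)^{2/3+\ve}$. For all moduli with prime factors $N^{o(1)}$ it reaches $N>q^{(\log 2+\ve)/\log\log q}$. It also interpolates between these two ranges. This weakens both hypotheses of Chang's theorem on composite moduli and strengthens its conclusion.

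\bigskip
\noindent{\bf Introduction.}

\noindent Let $\chi$ be a primitive character modulo $q=\prod p^{v_p}$, and let $I$ be any interval of $N$ integers, $2\le N\le q$. Write
$$S=\sum_{n\in I}\chi(n),\quad q'=\prod_{p|q}p,\quad \mathcal P=\max_{p|q}p,\quad \rho=\frac{\log q}{\log N},\quad K=\frac{\log q}{\log q'}.$$
Two methods give cancellation in $S$ when $N=q^{o(1)}$. Graham and Ringrose [GR] treated square-free moduli with small prime factors, using Heath-Brown's $q$-analogue of van der Corput's method [HB]. Postnikov [P], Gallagher [Ga] and Iwaniec [I] treated moduli with a small core, using Vinogradov's method. Their range is $N>(q')^{100}$, $\log N>(\log q)^{3/4+\ve}$ (see [IK, Theorem 12.16]). Banks and Shparlinski [BS] lowered $3/4$ to $2/3$ by proving $S\ll N^{1-c/\rho^2}$. They assume that $N$ exceeds a large power of $q'$ and that $\min v_p\ge0.7\max v_p$.

Chang [C, Theorem 5] combined the two methods. She obtained $S\ll Ne^{-\sqrt{\log N}}$ when $N>\mathcal P^{1000}$ and
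\begin{equation}\label{chang}
\log N>(\log q)^{1-c}+C\,\frac{\log q'\,\log 2K}{\log\log q},
\end{equation}
with $c=10^{-3}$ and $C$ of size about $10^3$. Recently Cochrane, Granville and Zheng [CGZ] proved power savings when the prime {\it powers} dividing $q$ are at most $N^{1-\ve}$ and $q$ avoids certain small primes. Their method needs $\log N\gg\log q/\log\log q$. They also allow one prime factor as large as $N^{2-\ve}$, and rational function arguments, which we do not consider.

Our estimate involves the additive function
$$W=\sum_{p|q}\log p\,\log\kappa(v_p),\qquad \kappa(v)=\min(2^v,2v^2).$$
The definition of $\kappa$ and the concavity of the logarithm give
\begin{equation}\label{W}
W\le(\log2)\log q\qquad\text{and}\qquad W\le 2\log q'\,\log 2K .
\end{equation}

\noindent{\bf Theorem 6.} {\it Let $0<\ve<1$ and suppose that $\mathcal P\le N^{1-\ve}$. Put
$$T=\rho^2\exp(W/L_*),\qquad L_*=\log\max(N/\mathcal P,\sqrt N).$$
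Then, with a constant $c=c(\ve)>0$,
$$S\ll N^{1-c/T^{1+\ve}}.$$
If $q'\le N^{1-\ve}$, the same bound holds with $T=\rho^2$.}

In the form of Chang's theorem this reads as follows.

\noindent{\bf Corollary 7.} {\it Let $0<\ve<1$ and $N\ge\mathcal P^{1+\ve}$. If
\begin{equation}\label{new}
\log N\ge(\log q)^{2/3+\ve}+\frac{W}{\ve\log\log q},
\end{equation}
then $S\ll_\ve Ne^{-(\log N)^{\ve/2}}$. If \eqref{new} holds with $4/5$ in place of $2/3$, then $S\ll_\ve Ne^{-\sqrt{\log N}}$.}

By \eqref{W}, the case $\ve=1/10$ already gives Chang's theorem with $\mathcal P^{1.1}$, $c=1/10$ and $C=20$. For smaller prime factors the range is described by one inequality.

\noindent{\bf Corollary 8.} {\it Fix $0<\ve<1$, and let $N\to\infty$ with $\mathcal P=N^{o(1)}$. If
$$(\log q)^2\,e^{W/\log N}\le(\log N)^{3-\ve},$$
then $S\ll Ne^{-(\log N)^{\ve/2}}$. In particular, whatever the exponents $v_p$ are, $S=o(N)$ for $N\ge q^{(\log2+\ve)/\log\log q}$.}

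For example, let $q=2^mq_1$, where $q_1$ is the product of the odd primes up to $(\log q)^{0.7}$. The results of [BS] and [CGZ] do not reach short intervals for this modulus, and the others require $\log N>(\log q)^{3/4}$ at least. Corollary 8 requires only $\log N\ge7(\log q)^{0.7}/\log\log q$.

The outline of the proof is Chang's: sort the primes by exponent, eliminate them group by group with H\"older's inequality, and find cancellation in the factor that remains. A condition resembling $W\ll\log N\log\log q$ is implicit in her argument when $\log N>(\log q)^{1-c}$; see [C, Proposition 7]. We make three changes.
\begin{enumerate}
\item We eliminate a group with exponents at most $V$ by conditioning on symmetric functions of the shifts. This costs an exponent of exactly $\kappa(V)$.
\item When large exponents dominate, we keep their primes, and we apply the double sum method of Vinogradov and Korobov as in [BS]. For this we control the $p$-adic size of the Taylor coefficients of the differenced character, also at very small primes.
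\item In the nearly square-free case we confine the shifts to short intervals modulo each retained prime. Weil's bound then remains useful when the degree exceeds $\sqrt p$.
\end{enumerate}
The constant $\log2$ also appears in [DYZZ, \S4.1], for Jacobi symbols and longer sums.

One would like to delete the term $W$ from \eqref{new}, or at least to replace it by $\log q'$. We prove neither statement. Proposition 9 shows that a cost exponential in $W/\log N$ cannot in general be avoided when primes are eliminated by polynomial congruences, as they are here. We give no applications to zero-free regions, since these are superseded by the zero-free half-plane announced in [O]. That result bears on initial intervals, whereas $I$ here is arbitrary.

Sections 1 and 2 contain the differencing lemmas and the estimates for polynomial phases. In Section 3 we factor the modulus. Theorem 6 is proved in Sections 4 and 5, and the remaining statements in Section 6.

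\bigskip
\noindent{\bf Notations and Conventions.}

1. $e(x)=e^{2\pi ix}$, $x^+=\max(x,0)$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$.

2. $\ord_p$ is the $p$-adic valuation, and $\{x\}_p\in\mathbb Z[1/p]$ is the $p$-adic fractional part. The symbol $v_p$ always means $\ord_pq$.

3. $\E$ denotes an average. The variable $n$ is averaged over $I$.

4. The {\it weight} of a set of prime factors of $q$ is the sum of $v_p\log p$ over the set.

5. A character raised to the power $-1$ means its complex conjugate.

\section{Differencing.}

A {\it stage} is a triple $(h,V,\mathcal Y)$, where $h,V$ are positive integers and $\mathcal Y$ is a finite nonempty set of positive integers. Put $s=V^2$. Call two tuples in $\mathcal Y^s$ equivalent if their elementary symmetric functions of degree less than $V$ agree. Choose $\mathbf y\in\mathcal Y^s$ uniformly, and then choose $\mathbf y'$ uniformly in the class of $\mathbf y$. When $V=1$ these are two independent elements of $\mathcal Y$. Define
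$$\partial F(x)=\prod_{u=1}^sF(x+hy_u)\overline{F(x+hy'_u)}.$$

Consider stages $(h_i,V_i,\mathcal Y_i)$, $0\le i\le R$, with independent random choices, and put $D=\prod_i2s_i$. We say that they {\it remove} a character if either

(i) its modulus divides $h_i^{V_i}$ for some $i$, or

(ii) its modulus divides $h^U$, and $U$ consecutive stages have $h_i=h$, $V_i=1$.

\noindent For a character $\chi_0$ put
\begin{equation}\label{G}
G(x)=\partial_R\cdots\partial_0\chi_0(x)=\prod_\alpha\chi_0(x+\alpha)^{\omega_\alpha}.
\end{equation}
Here $\alpha$ runs over a list of $D$ integers with signs $\omega_\alpha=\pm1$, obtained by expanding
\begin{equation}\label{gen}
\sum_\alpha\omega_\alpha z^\alpha=\prod_{i=0}^RF_i(z),\qquad F_i(z)=\sum_{u=1}^{s_i}\big(z^{h_iy_{iu}}-z^{h_iy'_{iu}}\big).
\end{equation}

\noindent{\bf Lemma 1.} {\it Let $\chi=\chi_0\psi_0\cdots\psi_r$, where the stages remove every $\psi_l$. Then
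$$\frac{|S|}N\le\Big(\E\,\big|\E_nG(n)\big|\Big)^{1/D}+\frac2N\sum_ih_i\max\mathcal Y_i .$$}

\begin{proof}
Consider one stage. Suppose that $F=\Psi\Phi$, where $|\Psi|\le1$ and $\prod_u\Psi(x+hy_u)$ depends only on $x$ and on the class $\mathcal C$ of $\mathbf y$. Expand the $s$-th power, group the terms by class, and apply the Cauchy--Schwarz inequality. With classes weighted by their size, we get
\begin{equation}\label{step}
\big|\E_{y\in\mathcal Y}F(x+hy)\big|^{2s}\le\E_{\mathcal C}\Big|\E_{\mathbf y\in\mathcal C}\prod_u\Phi(x+hy_u)\Big|^2=\E\,\partial\Phi(x).
\end{equation}
The choice $\Psi=1$ is always allowed.

The class of $\mathbf y$ determines $\prod_u(x+hy_u)$ modulo $h^V$. So if $\psi$ satisfies (i) at this stage, $\Psi$ may be any product of translates of $\psi$ and $\bar\psi$.

Suppose instead that $\psi$ satisfies (ii). The even and the odd subset sums of $U$ integers have the same power sums of degree less than $U$, hence the same elementary symmetric functions of those degrees. Therefore a $U$-fold multiplicative difference of $\psi$, with steps divisible by $h$, equals $|\psi|$. Thus a $(U-1)$-fold difference has period $h$, and the factor coming from $\psi$ may be taken as $\Psi$ at the last of the $U$ stages.

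Now replace $n$ by $n+\sum_ih_iy_i$ and average over $y_i\in\mathcal Y_i$. This produces the second term of the lemma. For $i=0,\dots,R$ in turn, raise to the power $2s_i$, apply H\"older's inequality in all variables except $y_i$, and use \eqref{step}. Every $\psi_l$ is discarded along the way.
\end{proof}

Call $(\mathbf y,\mathbf y')$ {\it regular} if some entry of $\mathbf y$ differs from all the other $2s-1$ entries of the pair.

\noindent{\bf Lemma 2.} {\it If $\mathcal Y=\{1,\dots,H\}$, the pair is irregular with probability at most $(2s)^{2s}H^{-V/2}$.}

\begin{proof}
There are at most $(sH)^{V(V-1)/2}\le s^sH^{(s-V)/2}$ classes, and each pair from a class $\mathcal C$ has probability $H^{-s}|\mathcal C|^{-1}$. Fix $\mathbf y'$. In an irregular pair, each $y_u$ repeats another entry. There are at most $(2s)^s$ patterns of repetition, and each leaves at most $s/2$ values free. Hence each class contributes at most $(2s)^sH^{-s/2}$.
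\end{proof}

For a regular pair at stage $i$, fix such an entry, and let $\Delta_i$ be the absolute value of the product of its differences with the other entries. Put $\Delta=\prod_i\Delta_i$, and for $j\ge1$ put
$$c_j(x)=\sum_\alpha\omega_\alpha(x+\alpha)^{-j}.$$

\noindent{\bf Lemma 3.} {\it Suppose that all pairs are regular. Let $p>D$ be a prime not dividing $\Delta h_0\cdots h_R$. As $x$ runs over the elements of $\mathbb F_p$ other than the $-\alpha$, the function $c_j(x)$ takes each value at most $Dj$ times.}

\begin{proof}
If $(z-1)^{s_i+1}$ divided $F_i$ in $\mathbb F_p[z]$, then $\mathbf y_i$ and $\mathbf y_i'$ would have the same first $s_i$ power sums modulo $p$. By Newton's identities they would coincide modulo $p$ up to order, contrary to $p\nmid\Delta_i$. Since $\sum s_i\le D<p$, the polynomial \eqref{gen} is not divisible by $(z-1)^p=z^p-1$. So the signs $\omega_\alpha$ in some residue class have a nonzero sum in $\mathbb F_p$. Thus $c_j$ is a nonconstant rational function over $\mathbb F_p$, of degree at most $Dj$.
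\end{proof}

\section{Polynomial phases.}

Let $q_0$ be a divisor of $q$ with $(q_0,q/q_0)=1$, and let $\chi_0$ be the component of $\chi$ modulo $q_0$. It is primitive. Call $n$ {\it admissible} if every $n+\alpha$ in \eqref{G} is prime to $q_0$. We use Postnikov's formula in the following form.

\noindent{\bf Lemma 4.} {\it Suppose that $v_p\ge2$ for all $p|q_0$, and let $Q$ have the same prime factors as $q_0$. If $q_0$ is even, suppose also that $8|q_0$ and $4|Q$. There are $p$-adic units $B_p$, depending only on $\chi_0$, such that for admissible $n$ and $t\in\mathbb Z$,
$$G(n+Qt)=G(n)\,e\Big(\sum_{j\ge1}\theta_jt^j\Big),\qquad\theta_j=\sum_{p|q_0}\Big\{\frac{(-1)^{j-1}B_pQ^jc_j(n)}{j\,p^{v_p}}\Big\}_p .$$
For all other $n$ we have $G(n+Qt)=0$.}

\begin{proof}
The logarithm is an isometric isomorphism from $1+p\mathbb Z_p$ to $p\mathbb Z_p$ (from $1+4\mathbb Z_2$ to $4\mathbb Z_2$ if $p=2$). On this group the $p$-component of $\chi_0$ is therefore $x\mapsto e(\{B_pp^{-v_p}\log x\}_p)$, and $B_p$ is a unit by primitivity. Take $x=1+Qt/(n+\alpha)$, expand the logarithm, and multiply over $\alpha$. The last assertion is clear.
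\end{proof}

Let $J_{s,k}(H)$ be the number of solutions of $\sum_{u\le s}(x_u^j-z_u^j)=0$, $1\le j\le k$, in integers from $[1,H]$. We quote the classical mean value theorem [Ka, Chapter VI].

\noindent{\bf Vinogradov's Theorem.} {\it There is an absolute constant $C$ such that, for integers $k\ge3$, $\tau\ge1$, $s=k\tau$ and $H\ge1$,
$$J_{s,k}(H)\le(2k\tau)^{Ck^2\tau}H^{2s-\frac12k(k+1)(1-(1-1/k)^\tau)}.$$}

The next lemma is a version of the double sum estimate of Vinogradov and Korobov; compare [BS, \S4].

\noindent{\bf Lemma 5.} {\it Let $k,H\ge3$ and $\Lambda$ be integers, with $\Lambda$ sufficiently large and $\log k\le\sqrt\Lambda$. Let $f(t)=\sum_{j=1}^k\theta_jt^j\in\mathbb R[t]$. Suppose that for each $j$ in a set $\mathcal J\subset\{1,\dots,k\}$ there are a reduced fraction $a_j/b_j$ and a number $X_j\ge(k\log H)^2$ with
$$|\theta_j-a_j/b_j|\le b_j^{-2},\qquad X_j\le b_j\le H^{2j}/X_j .$$
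Then
$$\big|\E_{1\le y,z\le H}\,e(f(yz))\big|^{4k^4\Lambda^2}\le e^{k^3\Lambda^2}H^{2k^2e^{-\Lambda}}\prod_{j\in\mathcal J}X_j^{-1/2}.$$}

\begin{proof}
Let $A$ be the average, and put $\tau=k\Lambda$, $s=k\tau$, $J=J_{s,k}(H)$. Let $J(\lambda)\le J$ count the solutions of the system above with right sides $\lambda_j$. H\"older's inequality gives
$$|A|^{2s}\le H^{-2s}\sum_\lambda J(\lambda)\Big|\E_y\,e\Big(\sum_j\theta_j\lambda_jy^j\Big)\Big|.$$
Raise this to the power $2s$ and apply H\"older's inequality again. Then replace $J(\lambda)$ by $J$, expand, and sum over $|\lambda_j|<sH^j$. We obtain
$$|A|^{4s^2}\le H^{-4s}J^2\prod_{j=1}^k\ \sum_{|\mu|<sH^j}\min\big(2sH^j,\|\theta_j\mu\|^{-1}\big).$$
Each factor of the product is at most $4s^2H^{2j}$. For $j\in\mathcal J$, splitting the sum into blocks of length $b_j$ gives the bound
$$\ll(1+sH^j/b_j)(sH^j+b_j\log b_j)\ll s^2H^{2j}X_j^{-1}k\log H\le s^2H^{2j}X_j^{-1/2}.$$
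Now insert Vinogradov's Theorem, using $(1-1/k)^\tau\le e^{-\Lambda}$. The constants contribute $\exp(O(k^3\Lambda\log k\Lambda))\le e^{k^3\Lambda^2}$.
\end{proof}

\section{The factorization of the modulus.}

We now assume the hypotheses of Theorem 6. Put
$$L=\log N,\qquad\Lambda=\lceil C_0T^{\ve/200}\rceil,\qquad Z=L/\Lambda^2,\qquad Y=L/\Lambda^7,$$
where $C_0$ is sufficiently large in terms of $\ve$. Then $\Lambda$ is large and
$$\log(T\Lambda^{200})\le\Lambda^{1/3}.$$
We use these two facts freely. It suffices to prove $S\ll N\exp(-L/(T\Lambda^{200}))$, so we may assume that
\begin{equation}\label{large}
L\ge T\Lambda^{200}.
\end{equation}

List the primes dividing $q$ in order of non-increasing exponent. Cut the list greedily into blocks $\mathcal B_0,\dots,\mathcal B_r$, each as long as possible subject to having product at most $Ne^{-10Z}$. This can be done because $\mathcal P\le N^{1-\ve}$. For $l\ge1$, let $p_l$ be the first prime of $\mathcal B_l$ and let $U_l$ be its exponent.

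\noindent{\it Claim.} We have $U_l\le2\rho$, $r\le\sqrt\Lambda$, and
\begin{equation}\label{pack}
\prod_{l=1}^r\kappa(U_l)\le3T/\rho^2 .
\end{equation}

\noindent{\it Proof of Claim.} If $q'\le N^{1-\ve}$, then $r=0$ and the Claim holds for either value of $T$. In general, the primes of $\mathcal B_{l-1}\cup\{p_l\}$ have product greater than $Ne^{-10Z}$ and exponents at least $U_l$. Hence $U_l\le2\rho$. With $w_l=\log\kappa(U_l)$ it also follows that
$$(L-10Z)\sum_lw_l\le W+\sum_lw_l\log p_l .$$
The last sum is at most $W$, and also at most $\log\mathcal P\sum w_l$. Therefore
$$\sum_l w_l\le W/(L_*-10Z)\le W/L_*+1.$$
This gives \eqref{pack}, and then $2^r\le3T$ gives the bound for $r$. $\square$

Call $p$ {\it heavy} if $v_p>\Lambda^3$. We distinguish three cases.

\noindent{\it Case 1.} The heavy primes in $\mathcal B_0$ have weight at least $(\log q)/\Lambda$.

\noindent{\it Case 2.} Case 1 fails, and the primes with $2\le v_p\le\Lambda^3$ have weight at least $L/4$.

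\noindent{\it Case 3.} Cases 1 and 2 fail.

In Case 1, let $q_0$ be the product of $p^{v_p}$ over the heavy primes in $\mathcal B_0$.

Suppose that some heavy prime lies outside $\mathcal B_0$. Then all of $\mathcal B_0$ is heavy, and its weight is at least $U_1(L-10Z-\log\mathcal P)\ge\ve U_1L/2$. The other blocks have total weight at most $rU_1L$, so we are in Case 1.

In Cases 2 and 3, therefore, the primes that are not heavy have weight at least $\rho L/2$. Their weight is at most $(r+1)\Lambda^3L$, so $\rho\le\Lambda^4$.

In Case 3, the primes with $v_p=1$ have weight at least $\rho L/4$, and so $\rho\le4(r+1)\le\Lambda$. The primes with $v_p\ge2$ then have product at most $\exp(L/8+L/\Lambda^3)$. They all lie in $\mathcal B_0$, and
\begin{equation}\label{ones}
U_1=\dots=U_r=1\quad\text{in Case 3}.
\end{equation}

In Cases 2 and 3 we can choose $v$ with $\sum_{v_p=v}\log p\ge L/(4\Lambda^6)$, where $2\le v\le\Lambda^3$ in Case 2 and $v=1$ in Case 3. The primes $p\le Y$ contribute at most $2Y$ to this sum. Hence there is a square-free $Q$, composed of primes with $v_p=v$, such that
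\begin{equation}\label{Q}
p>Y\ \text{ for all } p|Q,\qquad Q\ge e^Y,\qquad Q\text{ is prime or }Q\le e^{2Y}.
\end{equation}
In these two cases we put $q_0=Q^v$.

\section{The proof of Theorem 6.}

Delete the primes dividing $q_0$ from the blocks, leaving the numbers $U_l$ unchanged. Factor $\chi=\chi_0\psi_0\cdots\psi_r$ accordingly. In Case 1 put
\begin{equation}\label{M}
k_1=\rho^2\Lambda^{18},\qquad M=\prod_{p|q_0,\ v_p>k_1}p^{\lceil v_p/k_1\rceil},\qquad\text{so that}\quad\log M\le\frac{2\rho L}{k_1}\le Z.
\end{equation}
In the other cases put $M=1$. We use stages with $h_i=Md_i$, chosen as follows.

Stage $0$ has $V_0=\Lambda^6$ and $d_0=\prod_{p\in\mathcal B_0}p^{\lceil v_p/V_0\rceil}$. For each block $\mathcal B_l$ with $l\ge1$ we take $d_i=\prod_{p\in\mathcal B_l}p$. If $U_l\ge7$ we use one stage with $V_i=U_l$, and if $U_l\le6$ we use $U_l$ consecutive stages with $V_i=1$. Either way the block contributes $\kappa(U_l)$ to $D$.

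These stages remove every $\psi_l$, and every $d_i$ is prime to $q_0$. Also $d_i\le Ne^{-9Z}$. For $i=0$ this holds because $d_0$ is square-free in Case 1, while $(\log q)/V_0\le Z$ in the other cases. By \eqref{large} and the Claim,
\begin{equation}\label{D}
D\rho^2\le\Lambda^{13}T\le L/\Lambda^{187},\qquad R+1\le\sqrt\Lambda,\qquad V_i\le\rho\Lambda^6 .
\end{equation}

Except for one modification in Case 3, we take
$$\mathcal Y_i=\{1,\dots,H_i\},\qquad H_i=\Big\lceil\exp\frac{L}{\rho^2V_i\Lambda^{30}}\Big\rceil\le e^Z .$$
From \eqref{D} we get
\begin{equation}\label{sizes}
\sum_is_i\le\min(D,\rho^2\Lambda^{13}),\qquad\sum_is_i\log H_i\le\frac L{\rho\Lambda^{23}},\qquad\log\Delta\le\frac{2L}{\rho\Lambda^{23}}.
\end{equation}
Put
$$\delta=\exp\Big(-\frac L{\rho^2\Lambda^{31}}\Big).$$
By Lemma 2 and \eqref{D}, the probability that some pair is irregular is at most
$$(R+1)D^D\exp\big(-L/(2\rho^2\Lambda^{30})\big)\le\delta.$$
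In the next section we show that
\begin{equation}\label{goal}
\E\,|\E_nG(n)|\ll\delta .
\end{equation}
Lemma 1 and \eqref{D} then give
$$|S|/N\ll\delta^{1/D}+(R+1)e^{-7Z}\ll\exp\big(-L/(T\Lambda^{44})\big),$$
which proves the theorem.

\section{The three cases.}

In Cases 1 and 2 we fix regular pairs at all stages and put $H=\lceil e^Z\rceil$. We apply Lemma 4 with some $Q\le Ne^{-8Z}$. Shifting $n$ by $Qyz$ gives
\begin{equation}\label{shift}
|\E_nG(n)|\le\E_n\mathbf 1_{n\text{ admissible}}\,|A(n)|+\delta,\qquad A(n)=\E_{1\le y,z\le H}\,e\Big(\sum_j\theta_j(yz)^j\Big).
\end{equation}
It is thus enough to show that $|A(n)|\le\delta$ for all but $\delta N$ of the admissible $n\in I$.

\medskip
\noindent{\it Case 1.} Put $k_0=\lceil(\log q_0)/Z\rceil$, so that $\Lambda\le k_0\le2\rho\Lambda^2$. Let $Q=\prod_{p|q_0}p^{e_p}$, where $e_p=\lceil v_p/k_0\rceil$, increased by $1$ if $p=2$. The core $q_0'$ of $q_0$ satisfies
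$$\log q_0'\le\min(L-10Z,\ k_0Z/\Lambda^3),$$
and $\log Q\le\log q_0'+2Z$. Hence $Q\le Ne^{-8Z}$. The number $\sigma=\max(1,(\log Q)/Z)$ is at most $\min(\Lambda^2,2+k_0/\Lambda^3)$, and consequently
\begin{equation}\label{sigma}
k_0/\sigma^2\ge\Lambda/16 .
\end{equation}
Since $\ord_pj\le j/2$, we have $\theta_j=0$ for $j\ge2k_0$.

The denominator $b_j$ of $\theta_j$ is composed of primes $p|q_0$, and
$$\ord_pb_j=\big(v_p-je_p+\ord_pj-\ord_pc_j(n)\big)^+.$$
Therefore
\begin{equation}\label{den}
g(j)-\mathcal E_j(n)\le\log b_j\le g(j)+\log j,
\end{equation}
where
$$g(t)=\sum_{p|q_0}(v_p-te_p)^+\log p,\qquad\mathcal E_j(n)=\sum_{p|q_0}\min\big(\ord_pc_j(n),v_p\big)\log p .$$

\noindent{\it Claim.} All but $\delta N$ of the admissible $n\in I$ satisfy $\mathcal E_j(n)\le\rho L/\Lambda^4$ for every $j\le k_0$.

\noindent{\it Proof of Claim.} Fix $j\le k_0$. We divide the primes $p|q_0$ into three sets.

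(a) {\it The primes with $v_p>k_1$.} These divide $M$. Write $\alpha=M\beta_\alpha$ and $\mu_m=\sum_\alpha\omega_\alpha\beta_\alpha^m$. An admissible $n$ is a unit at $p$, and in $\mathbb Z_p$ we have
\begin{equation}\label{exp}
c_j(n)=\sum_{m\ge0}\binom{-j}{m}n^{-j-m}M^m\mu_m .
\end{equation}
Let $m_i$ be the least $m$ for which $\sum_u(y_{iu}^m-y_{iu}'^{\,m})\ne0$, and let $\nu_i$ be that nonzero value. By regularity, $m_i\le s_i$ and $|\nu_i|\le s_iH_i^{s_i}$.

Substitute $z=e^{x/M}$ in \eqref{gen} and compare lowest order terms in $x$. The first nonzero $\mu_m$ has index $m_*=\sum m_i$ and equals $m_*!\prod_i(d_i^{m_i}\nu_i/m_i!)$. So the first nonzero term of \eqref{exp} is a unit times $M^{m_*}\Omega$, where
$$\Omega=j(j+1)\cdots(j+m_*-1)\prod_i\frac{\nu_i}{m_i!}$$
is a nonzero integer independent of $p$. By \eqref{D} and \eqref{sizes}, $\log|\Omega|\le2L/(\rho\Lambda^{23})$.

If $\ord_p\Omega<\ord_pM$, this term dominates, and $\ord_pc_j(n)=\ord_p(M^{m_*}\Omega)$. Otherwise $v_p\le k_1\ord_pM\le k_1\ord_p\Omega$. By \eqref{M} and \eqref{sizes}, the contribution of these primes to $\mathcal E_j(n)$ is at most
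$$m_*\log M+k_1\log|\Omega|\le4\rho L/\Lambda^5 .$$

(b) {\it The primes with $v_p\le k_1$ that divide $\Delta$ or are at most $z_0=D\rho\Lambda^9$.} Their weight is at most $k_1(2z_0+\log\Delta)\le3\rho L/\Lambda^5$.

(c) {\it The remaining primes.} Let $n$ be uniform modulo $q_0'$ for the moment. Let $\xi_p$ be the indicator of the event that $p$ divides no $n+\alpha$ and $c_j(n)\equiv0\pmod p$. The $\xi_p$ are independent, and $\E\xi_p\le Dk_0/p$ by Lemma 3. With $\lambda=1/(\Lambda k_1)$ we have
$$e^{\lambda v_p\log p}-1\le\lambda v_p(\log p)\,p^{1/\Lambda},\qquad Dk_0\,p^{1/\Lambda-1}\le2Dk_0/z_0\le4/\Lambda^7 .$$
Hence $\E\exp(\lambda\sum\xi_pv_p\log p)\le\exp(4\lambda\rho L/\Lambda^7)$. By Markov's inequality, the sum $\sum\xi_pv_p\log p$ exceeds $\rho L/\Lambda^5$ with probability at most $\exp(-L/(2\rho\Lambda^{24}))$. Since $q_0'\le N$, the probability for $n\in I$ is at most twice this. Summing over $j\le k_0$ gives a total of at most $\delta$.

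Outside this exceptional set, $\mathcal E_j(n)\le8\rho L/\Lambda^5$. $\square$

We now locate many denominators of the right size. The function $g$ is non-increasing, with Lipschitz constant at most $\sigma Z$. Also $g(0)\ge k_0Z/2$ and $g(k_0)=0$. So $g(t_0)=t_0Z$ for some $t_0$ with $k_0/(4\sigma)\le t_0<k_0$. Let $\mathcal J$ be the set of integers in $[t_0-t_0/(10\sigma),\,t_0]$. By \eqref{sigma}, $|\mathcal J|\ge k_0/(80\Lambda^4)$. Every $j\in\mathcal J$ satisfies
$$j\ge k_0/(5\Lambda^2),\qquad jZ\le g(j)\le\tfrac54jZ .$$

For $n$ as in the Claim and $j\in\mathcal J$, we have $\mathcal E_j(n)\le k_0Z/\Lambda^3\le5jZ/\Lambda$. Thus \eqref{den} gives $H^{j/2}\le b_j\le H^{3j/2}$. Apply Lemma 5 with $k=2k_0$ and $X_j=H^{j/2}$:
$$|A(n)|^{64k_0^4\Lambda^2}\le e^{8k_0^3\Lambda^2}H^{8k_0^2e^{-\Lambda}}\exp\Big(-\frac{k_0^2Z}{1600\Lambda^6}\Big)\le\exp\Big(-\frac{k_0^2Z}{2000\Lambda^6}\Big).$$
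The last step uses \eqref{large}. Hence $|A(n)|\le\exp(-L/(\rho^2\Lambda^{16}))\le\delta$, as required.

\medskip
\noindent{\it Case 2.} Here $Q$ is given by \eqref{Q}. By \eqref{D}, its prime factors exceed $D\Lambda^{180}$. In Lemma 4 we therefore have $\theta_j=0$ for $j\ge v$, and $\theta_{v-1}=\gamma(n)/Q$. Modulo each $p|Q$, the integer $\gamma(n)$ is a fixed unit multiple of $c_{v-1}(n)$.

Put $Q_1=Q/(Q,\Delta)$. By \eqref{sizes}, $Q_1\ge e^{Y/2}$, and $Q_1=Q$ if $Q$ is prime. By Lemma 3, each residue modulo $Q$ is the value of $\gamma(n)$ for at most $\eta N$ admissible $n\in I$, where
$$\eta=2\prod_{p|Q_1}\frac{Dv}p .$$

Let $X=\exp(Y/\Lambda^2)$. Call $n$ exceptional if $\|b\gamma(n)/Q\|\le1/H$ for some integer $1\le b\le X$. For each $b$, at most $X+2Q/H$ residues $\gamma$ have this property. So the proportion of exceptional $n$ is at most $\eta X(X+2Q/H)$.

If $Q$ is prime, this proportion is at most $6DvX^2e^{-Y}\le\delta$. Otherwise $Q\le H$, and since $Dv/p\le p^{-1/\Lambda}$ for $p|Q$, the proportion is at most $6X^2e^{-Y/(2\Lambda)}\le\delta$.

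For the other admissible $n$, Dirichlet's theorem gives a reduced fraction $a/b$ with $b\le H$ and $|\theta_{v-1}-a/b|\le1/(bH)$. Necessarily $b>X$. Lemma 5 with $k=\Lambda^3$ and $\mathcal J=\{v-1\}$ yields
$$|A(n)|^{4\Lambda^{14}}\le e^{\Lambda^{11}}H^{2\Lambda^6e^{-\Lambda}}X^{-1/2}\le X^{-1/4}.$$
Hence $|A(n)|\le\exp(-L/\Lambda^{24})\le\delta$.

\medskip
\noindent{\it Case 3.} Now $q_0=Q$, and $V_i=1$ for $i\ge1$ by \eqref{ones}. For $p|Q$, let $\chi_p$ be the component of $\chi_0$ modulo $p$, and put
$$G_p=\E_{x\in\mathbb F_p}\prod_\alpha\chi_p(x+\alpha)^{\omega_\alpha}.$$
Since $G$ has period $Q$,
$$|\E_nG(n)|\le\prod_{p|Q}|G_p|+Q/N,\qquad Q/N\le\delta .$$

We use Weil's bound [IK, Theorem 11.23] in the following form. Suppose that the $\alpha$ occupy $m$ classes modulo $p$, and that in one of these classes the sum of the signs $\omega_\alpha$ is not divisible by the order of $\chi_p$. Then $|G_p|\le m/\sqrt p$.

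The hypothesis on the signs holds whenever the pair at stage $0$ is regular and
\begin{equation}\label{nd}
p\nmid\Delta_0,\qquad y_i\not\equiv y_i'\pmod p\quad(1\le i\le R).
\end{equation}
To see this, let $\ell$ be a prime dividing the order of $\chi_p$, so that $\ell\ne p$. In $\mathbb F_\ell[z]/(z^p-1)$, the element $F_0$ has a coefficient equal to $1$. It also has a zero coefficient, because $2s_0<p$. So it is not a multiple of $1+z+\dots+z^{p-1}$, and $F_0(\zeta)\ne0$ for some $\zeta\in\overline{\mathbb F}_\ell$ of order $p$. By \eqref{nd}, $F_i(\zeta)\ne0$ for $i\ge1$ as well. Thus \eqref{gen} is nonzero in $\mathbb F_\ell[z]/(z^p-1)$, as needed.

If $Q$ is prime, then $Q>\Delta$, and \eqref{nd} holds whenever all pairs are regular. In that event $|G_Q|\le De^{-Y/2}\le\delta$, and \eqref{goal} follows.

If $Q$ is not prime, then $Q\le e^{2Y}\le e^Z$. In this situation we change the sets at the stages $i\ge1$ to
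$$\mathcal Y_i=\big\{1\le y\le Q:\ d_iy\bmod p\ \text{ lies in }[1,p^{1/4}]\text{ for every }p|Q\big\}.$$
This does not affect $D$ or our bound for the error term in Lemma 1. The pair at stage $0$ is irregular with probability at most $\delta$; fix a regular one. By the Chinese remainder theorem, the $G_p$ are then independent random variables.

The $\alpha$ now occupy at most $2s_0(1+Rp^{1/4})$ classes modulo $p$. If $p\nmid\Delta_0$, then \eqref{nd} fails with probability at most $R/\lfloor p^{1/4}\rfloor$. Since $s_0=\Lambda^{12}$ and $p>\Lambda^{180}$, for such $p$ we obtain
$$\E|G_p|\le\frac R{\lfloor p^{1/4}\rfloor}+\frac{2s_0(1+Rp^{1/4})}{\sqrt p}\le p^{-1/8}.$$
These primes have product at least $Q/\Delta_0\ge e^{Y/2}$. Hence $\E\prod_{p|Q}|G_p|\le e^{-Y/16}\le\delta$.

This establishes \eqref{goal} in all cases and completes the proof of Theorem 6. $\square$

\section{Consequences and a limitation.}

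\noindent{\it Proof of Corollary 7.} Apply Theorem 6 with $\ve/3$ in place of $\ve$. Since $L_*\ge L/2$, condition \eqref{new} gives $T\le(\log q)^{2+2\ve}/L^2$. With $L\ge(\log q)^{2/3+\ve}$ and $L\le\log q$, we get $T\le L^{1-\ve}$. Hence $L/T^{1+\ve/3}\ge L^{2\ve/3}$.

With $L\ge(\log q)^{4/5+\ve}$ we get $T\le L^{(1-\ve)/2}$, and hence $L/T^{1+\ve/3}\ge L^{1/2+\ve/3}$. $\square$

\noindent{\it Proof of Corollary 8.} Here $L_*=(1-o(1))L$, so the hypothesis gives $T\le L^{1-\ve+o(1)}$. Apply Theorem 6 with $\ve/3$.

For the last assertion, \eqref{W} gives $e^{W/L}\le(\log q)^{\log2/(\log2+\ve)}$, while $L=(\log q)^{1-o(1)}$. So the hypothesis holds with a smaller value of $\ve$. $\square$

The factor $\exp(W/L_*)$ in Theorem 6 comes from the degree of the rational function that eliminates the blocks. We finish by showing that this degree cannot in general be made subexponential in $W/\log N$. This is a statement about the method, and not a lower bound for $S$.

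\noindent{\bf Proposition 9.} {\it Fix positive integers $v_1,\dots,v_r$ and $0<\ve<1/(r+1)$. For all large $N$ there is a modulus $q=\prod p_i^{v_i}$, with distinct primes $p_i\le N^{1-\ve}$, that has the following property. Suppose that two different products of linear factors $X+n$, $1\le n\le N$, each of degree less than $\sqrt N$, are congruent in $\mathbb Z[X]$ modulo $q$. Then together they involve at least
$$\prod_i(v_i+1)\ge\exp\Big(\frac{W}{3\log N}\Big)$$
distinct values of $n$.}

\begin{proof}
Put $\tau=\prod(v_i+1)$. Choose primes $p_i\in(\frac12N^{1-\ve},N^{1-\ve}]$ one at a time, so that $\sum p_iy_i=0$ has no nonzero integer solution with all $|y_i|\le4\tau N^\ve$. This is possible because each step excludes only $O(N^{r\ve})$ values.

Let $m_n$ be the difference of the multiplicities of $X+n$ in the two products, and let $\mathcal S=\{n:m_n\ne0\}$. Fix $p=p_i$ and $v=v_i$. Logarithmic differentiation gives $\sum m_n/(X+n)\equiv0\pmod{p^v}$ in the localization of $\mathbb Z[X]$ at $(p)$. Writing $n=a+pt_n$ with $0\le a<p$, we get
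$$\sum_a\sum_{0\le j<v}\frac{(-p)^j}{(X+a)^{j+1}}\sum_{n\equiv a\ (p)}m_nt_n^j\equiv0\pmod{p^v}.$$
The functions $(X+a)^{-j-1}$ are linearly independent modulo $p$, so every inner sum is divisible by $p$. Within one class the $t_n$ are distinct modulo $p$, and $p\nmid m_n$ for $n\in\mathcal S$. By Vandermonde's determinant, every class modulo $p_i$ that meets $\mathcal S$ contains at least $v_i+1$ of its elements.

Suppose that $|\mathcal S|<\tau$. Join two elements of $\mathcal S$ if they are congruent modulo some $p_i$, and consider the connected component of an element $n_0$. Each of its elements is uniquely of the form $n_0+\sum p_iy_i$ with $|y_i|\le2\tau N^\ve$. The vectors $(y_i)$ form a nonempty subset of $\mathbb Z^r$ that meets each line in the $i$-th coordinate direction in either no points or at least $v_i+1$ points. By induction on $r$, such a set has at least $\tau$ elements, a contradiction.

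The inequality involving $W$ follows from $\kappa(v)\le(v+1)^3$.
\end{proof}

\end{document}
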